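\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ad}{K\stackrel{n}{\longrightarrow}K'}

\begin{document}

\title[Knot adjacency and disjoint Seifert surfaces]{Knot adjacency, genus and disjoint Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a knot $K$ is $n$-adjacent to a different knot $K'$, so that every non-empty subset of some set of $n$ generalized crossing changes turns $K$ into $K'$. Kalfagianni and Lin bounded $n$ by a constant depending on both knots, and by $6g(K)-3$ when $g(K)>g(K')$. We find the optimal dependence on $K$. For every knot $K'$ there is a constant $c(K')$ such that $n\geq c(K')$ forces $n\leq g(K)-g(K')$, and equality occurs for every such $n$. When the two genera differ, the threshold can be taken to be $\max\{3,4g(K')\}$. No hypothesis is placed on $K'$; in particular, the nugatory crossing conjecture is not assumed. We also show that $n\leq g(K)+g(K')$ whenever $g(K)>g(K')$ and $n\geq 3$.
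\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot. An embedded disc $D$ whose interior meets $K$ in two points of opposite sign is a \emph{crossing disc}. Surgery of slope $1/q$ on $\partial D$ puts $q$ full twists into the two strands through $D$; this is a \emph{generalized crossing change}, or twist, of order $q$. An \emph{$n$-collection} $(\mathcal D,\mathbf q)$ consists of disjoint crossing discs $D_1,\ldots,D_n$ and non-zero integers $q_1,\ldots,q_n$. The circles $L_i:=\partial D_i$ form the \emph{crossing link} $L$. For $\mathbf i=(i_1,\ldots,i_n)\in\{0,1\}^n$, let $K(\mathbf i)$ be the result of a twist of order $i_jq_j$ along each $D_j$.

\begin{defi}[\cite{KL}]
The collection \emph{transforms} $K$ to $K'$ if $K(\mathbf i)$ is isotopic to $K'$ for all $\mathbf i\neq\mathbf 0$. When such a collection exists, $K$ is \emph{$n$-adjacent} to $K'$, written $\ad$.
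\end{defi}

The main theorem of Kalfagianni and Lin \cite[Theorem 1.2]{KL} provides, for non-isotopic $K$ and $K'$, a constant $C(K,K')$ such that $\ad$ implies $n\leq C(K,K')$. We show that, apart from a threshold depending on $K'$ alone, this constant can be taken to be the difference of the genera.

\begin{theo}\label{theo:main}
For every knot $K'$ there is a constant $c(K')\geq 3$ with the following property. If $K$ is not isotopic to $K'$ and $\ad$ with $n\geq c(K')$, then
$$n\leq g(K)-g(K').$$
For every $K'$ and every $n\geq 3$, there is a knot $K$ with $\ad$ and $n=g(K)-g(K')$.
\end{theo}

The threshold is explicit unless the genera are equal. In the next statement $b(K')\geq 1$ is a constant from \cite{KL}, recalled in Theorem \ref{theo:b}.

\begin{theo}\label{theo:explicit}
Let $K,K'$ be non-isotopic knots with $\ad$ and $n\geq 3$.
\begin{enumerate}
\item[(a)] If $g(K)>g(K')$, then $n\leq g(K)+g(K')$ and
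$$n\leq\max\{\,g(K)-g(K'),\ 4g(K')-1\,\}.$$
\item[(b)] If $g(K)<g(K')$, then $n\leq 4g(K')-3$.
\item[(c)] If $g(K)=g(K')$, then $n<4\,b(K')\,g(K')$.
\end{enumerate}
\end{theo}

Thus one can take $c(K')=\max\{3,4b(K')g(K')\}$. If $g(K)\geq 5g(K')$, the sharp inequality holds for all $n\geq 3$.

For ordinary crossing changes and trivial $K'$, Howards and Luecke \cite{HL} proved that $n\leq 3g(K)-1$. In case (a), the bound of \cite[Theorem 1.3]{KL} is $6g(K)-3$. In cases (b) and (c), the constant of \cite{KL} is not explicit and depends on both knots. See \cite{CDS} for a recent account of these results.

Kalfagianni and Lin asked whether $\ad$ with $n>1$ forces either $g(K)>g(K')$ or that the knots are isotopic \cite[Remark 5.4]{KL}. Kalfagianni \cite{K} proved this for fibered $K'$. Theorem \ref{theo:main} answers the question for every $K'$ once $n$ is large, in the following precise form.

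\begin{corol}
For every knot $K'$ and every $n\geq c(K')$, the least genus of a knot that is $n$-adjacent but not isotopic to $K'$ is $g(K')+n$.
\end{corol}

We do not prove that $c(K')=3$ always suffices. As we explain in Section five, the range below the threshold is tied to the open problem of whether a crossing change that preserves a knot must be nugatory \cite[Problem 1.58]{Ki}.

Here is the plan of the paper. As in \cite{HL,KL}, we study the arcs in which the crossing discs meet Seifert surfaces. In Section two we show that, for $n\geq 3$, these arcs are indexed by the edges of a tree. In Section three we begin with a surface of genus $g(K)$ that contains all the arcs. We move it off the arcs one at a time, lowering its genus at each step until it reaches $g(K')$. We also show that each vertex of the tree gives an essential loop in the complement of the knot and the arcs. This proves $n\leq g(K)+g(K')$.

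If $n>g(K)-g(K')$, the process ends with a minimal genus surface that contains any one chosen arc and misses all the others. In Section four we use such a surface to combine two null-homotopies, each missing some of the arcs, into one that misses them all. A count of the vertices of valence one and two then gives $n<4g(K')$. Cases (b) and (c) are treated in the same section. Section five contains an application to nugatory crossings and the examples that show sharpness.

We work in the smooth category, and $\eta(\cdot)$ denotes an open regular neighborhood.

\section{Seifert surfaces, crossing arcs and trees}

Until the end of Section four, $K$ and $K'$ are non-isotopic, $n\geq 3$, and $(\mathcal D,\mathbf q)$ transforms $K$ to $K'$. We set
$$g:=g(K),\qquad h:=g(K'),\qquad [n]:=\{1,\ldots,n\}.$$
The twists are homeomorphisms of $S^3\setminus\eta(L)$ that preserve the discs $D_i$, so these are crossing discs for every $K(\mathbf i)$. We will mostly work with
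$$K^*:=K(1,\ldots,1),\qquad X:=S^3\setminus\eta(K^*).$$
The knot $K^*$ is isotopic to $K'$, and we fix an orientation of it.

Foliate $\partial X$ by meridians, so that each pair of pants $P_i:=D_i\cap X$ meets $\partial X$ in two leaves. Fix an arc $a_i\subset P_i$ joining these two leaves, and let $\bar a_i\subset D_i$ be its radial extension to $K^*$. Put
$$E:=X\setminus\bigcup_{i}a_i,\qquad E_j:=X\setminus\bigcup_{i\neq j}a_i .$$

Seifert surfaces in $X$ are connected, are oriented compatibly with $K^*$, and meet each leaf of $\partial X$ once, transversely. When we say that $S$ \emph{contains} $a_i$, we also require that $S$ be transverse to $P_i$ along $a_i$. In that case a small isotopy pushes $S$ off $a_i$.

Suppose that $S$ misses $L_i$ and is transverse to $P_i$. Then $S\cap P_i$ has exactly one arc component, and this arc is isotopic in $P_i$ to $a_i$. So $S$ contains $a_i$ after an isotopy that is supported near $P_i$, fixes $L_i$ and preserves the leaves.

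The surfaces we need come from the next result, which rests on Gabai's work \cite{Ga}.

\begin{theo}[{\cite[Theorem 2.1]{KL}}]\label{theo:KL}
Suppose that an $m$-collection, $m\geq 1$, transforms a knot $K_1$ to a knot $K_2$, possibly isotopic to $K_1$. Then the least genus of a Seifert surface for $K_1$ that misses the crossing link is $\max\{g(K_1),g(K_2)\}$.
\end{theo}

\begin{corol}\label{corol:F}
There are Seifert surfaces $F_0,F_1,\ldots,F_n$ in $X$ such that:
\begin{enumerate}
\item[(i)] $F_0$ has genus $\max\{g,h\}$, misses $L$ and contains every $a_i$;
\item[(ii)] for $j\in[n]$, $F_j$ has genus $h$, misses $L\setminus L_j$ and contains $a_i$ for all $i\neq j$.
\end{enumerate}
\end{corol}

\begin{proof}
For (i), apply Theorem \ref{theo:KL} to $K$ and carry the surface along by the twists. For (ii), apply it to $K^*$, which is transformed to $K'$ by the discs $D_i$, $i\neq j$, with orders $-q_i$.
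\end{proof}

We will use the following standard fact. A minimal genus Seifert surface $S$ is $\pi_1$-injective. Hence a map $f$ of a disc into $X$, transverse to $S$, can be changed so that $f^{-1}(S)$ has no circle components: redefine $f$ inside an innermost circle by a null-homotopy in $S$, push off $S$, and repeat. The new image lies in the union of the old image and a thin collar of $S$. In particular, a loop in $X\setminus S$ that is null-homotopic in $X$ is null-homotopic in $X\setminus S$.

A \emph{copy} of $a_i$ is the arc obtained by pushing $a_i$ slightly to one side of $P_i$. Let $a$ be such a copy. Let $\mu,\mu'$ be the meridians through its initial and final points, oriented to link $K^*$ positively. Pushing $P_i$ to the same side shows that $L_i$ is freely homotopic in $E$ to the loop
\begin{equation}\label{eq:lambda}
\lambda_i=\mu\, a\,(\mu')^{-1}a^{-1}.
\end{equation}
In particular, if $a_i$ is homotopic rel endpoints into $\partial X$, then $L_i$ is null-homotopic in $X$.

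\begin{lem}\label{lem:L}
No $L_i$ is null-homotopic in $E$.
\end{lem}

\begin{proof}
Let $\Gamma:=K^*\cup\bar a_1\cup\cdots\cup\bar a_n$. Shrink each $D_m$ toward $\bar a_m$, so that $L_i$ lies on $\partial\eta(\Gamma)$ and the other crossing circles lie in $\eta(\Gamma)$. If $L_i$ is null-homotopic in $E$, Dehn's lemma gives an embedded disc outside $\eta(\Gamma)$ bounded by $L_i$. This disc misses $K^*$ and $L\setminus L_i$. Undoing the twists, we see that $L_i$ bounds a disc that misses $K$. The twist along $D_i$ then preserves the isotopy class of $K$, although it yields $K'$. This is a contradiction.
\end{proof}

View $K^*$ as the boundary of an abstract round disc, and join the two points of $K^*\cap D_i$ by a chord, for each $i$. For the next lemma in the case of trivial $K'$, compare \cite{AK}.

\begin{lem}
The $n$ chords are pairwise disjoint.
\end{lem}

\begin{proof}
Suppose that chords $i$ and $j$ cross, and choose a third index $k$. Let $K_{x,y}$ be obtained from $K$ by twists of orders $x,y,q_k$ along $D_i,D_j,D_k$. Let $v(x,y)$ be the coefficient of $z^2$ in its Conway polynomial. The skein relation gives $v(q_i,y)-v(0,y)=\pm q_i\ell(y)$, where $\ell(y)$ is the linking number of the oriented smoothing of $K_{0,y}$ at $D_i$. Since the chords cross, $D_j$ meets each component of this link once, so $\ell(y)=\ell(0)\pm y$. Therefore
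$$v(q_i,q_j)-v(0,q_j)-v(q_i,0)+v(0,0)=\pm q_iq_j\neq 0.$$
This is impossible, because all four knots are isotopic to $K'$.
\end{proof}

Let $T$ be the tree dual to the chords. Its $n+1$ vertices are the complementary regions, and its edges are indexed by $[n]$. For $J\subset[n]$, contracting the edges in $J$ gives the tree $T/J$ dual to the remaining chords. A vertex of $T$ that meets no edge of $J$ is also a vertex of $T/J$.

If a tree with $N\geq 1$ edges has $m_1$ leaves and $m_2$ vertices of valence two, then summing the valences gives $2N\geq m_1+2m_2+3(N+1-m_1-m_2)$. That is,
\begin{equation}\label{eq:tree}
2m_1+m_2\geq N+3.
\end{equation}

The boundary of a region $w$ consists alternately of chords and arcs of $K^*$. The two arcs adjacent to chord $i$ approach $D_i$ from the same side, because the two points of $K^*\cap D_i$ have opposite signs.

\begin{defi}
A \emph{$w$-loop} is a loop in $E$ obtained from the boundary of $w$ as follows. Each chord $i$ is replaced by the copy of $a_i$ on the side just described. Each arc of $K^*$ is replaced by a path in the corresponding annulus of $\partial X\setminus\bigcup_iP_i$. These paths may wind any number of times around the meridian.
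\end{defi}

Let $S$ be a Seifert surface that contains $a_i$ for all $i\notin J$, and remove thin neighborhoods of these arcs from $S$. The boundary circles of the result correspond to the vertices of $T/J$. If $w$ is a vertex of $T$ that meets no edge of $J$, its circle is a $w$-loop. We call a vertex of $T/J$ a \emph{disc vertex} of $S$ if its circle bounds a disc component of the cut surface.

\begin{lem}\label{lem:count}
At most $2g(S)$ vertices of $T/J$ fail to be disc vertices of $S$.
\end{lem}

\begin{proof}
Let $N=n-|J|$. There are $N+1$ vertices, and the cut surface has Euler characteristic $N+1-2g(S)$. Only its disc components contribute positively.
\end{proof}

\section{Genus reducing $n$-collections}

In this section we assume that $g>h$, and prove the first inequality of Theorem \ref{theo:explicit}(a).

\begin{theo}\label{theo:sum}
If $g>h$, then $n\leq g+h$.
\end{theo}

\subsection{Moving a surface off the crossing arcs}
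The first lemma is a version of the cut and paste argument of Scharlemann--Thompson \cite{ST1} and Kakimizu \cite{Ka}. It holds in the exterior of any knot. We give the proof, since we must control the boundary and avoid a given set.

\begin{lem}\label{lem:disjoint}
Let $S,F$ be Seifert surfaces with $g(F)<g(S)$, both missing a compact set $Z\subset X$. Then there is a Seifert surface $S'$ with $g(S')<g(S)$ that misses $S\cup Z$.
\end{lem}

\begin{proof}
If $S$ compresses in $X\setminus Z$, then compress it, discard any closed component, and push the result off $S$. So assume that $S$ is incompressible in $X\setminus Z$.

Among all $F$ as in the statement that are transverse to $S$, choose one for which $S\cap F$ has the fewest components. No circle of $S\cap F$ bounds a disc in $S$, since otherwise we could surger $F$ along an innermost such disc and discard any closed component. By the incompressibility of $S$, no circle of $S\cap F$ bounds a disc in $F$ either.

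Every loop in $X$ has the same intersection number with $S$ as with $F$. So there is a locally constant function $\phi\colon X\setminus(S\cup F)\to\mathbb Z$ that rises by one on crossing $F$ positively and falls by one on crossing $S$ positively. Cut both surfaces along $S\cap F$ into \emph{pieces}. The \emph{level} of a piece is the larger of the two adjacent values of $\phi$. For $c\in\mathbb Z$, let $S_c$ be the union of the pieces of $F$ of level $c$ and the pieces of $S$ of level different from $c$.

In a cross-section of a double curve, write $F=\{x=0\}$ and $S=\{y=0\}$, with positive sides $x>0$ and $y>0$. For some $k$, the sheets $F\cap\{y>0\}$ and $S\cap\{x<0\}$ have level $k$, and the other two sheets have level $k+1$. Thus $S_k$ is locally the boundary of the quadrant $x,y>0$, and $S_{k+1}$ is locally the boundary of the quadrant $x,y<0$. Every other $S_c$ agrees locally with $S$.

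It follows that $S_c$ is an embedded oriented surface. It also follows that $S_c$ becomes disjoint from $S$ if we push its pieces of level $>c$ to the positive side of $S$, push those of level $<c$ to the negative side, and round the corners. It still misses $Z$. A leaf of $\partial X$ that avoids $S\cap F$ meets $S$ and $F$ at points of the same level, so it meets $S_c$ exactly once. Hence $\partial S_c$ is a single curve meeting each leaf once, transversely.

Give each piece the weight $\chi-e/2$, where $e$ is the number of double arcs in its boundary. The Euler characteristics of $S$, $F$ and $S_c$ are the sums of the weights of their pieces. Therefore
$$\sum_c\big(\chi(S_c)-\chi(S)\big)=\chi(F)-\chi(S)>0,$$
and $\chi(S_c)>\chi(S)$ for some $c$. No component of $S_c$ is a sphere, since a sphere would contain a disc piece bounded by a circle of $S\cap F$. So discarding the closed components of $S_c$ does not lower its Euler characteristic. The remaining component is the required $S'$.
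\end{proof}

\begin{pro}\label{pro:descent}
For every $J\subset[n]$ there is a Seifert surface $S_J\subset X$ such that:
\begin{enumerate}
\item[(i)] $S_J$ misses $a_m$ for $m\in J$;
\item[(ii)] $S_J$ misses $L_m$ and contains $a_m$ for $m\notin J$;
\item[(iii)] $g(S_J)\leq\max\{h,\ g-|J|\}$.
\end{enumerate}
\end{pro}

\begin{proof}
Take $S_\emptyset=F_0$. Given $S_J$ and $i\notin J$, we construct $S_{J\cup\{i\}}$. If $g(S_J)=h$, push $S_J$ off $a_i$. Otherwise, let $F$ be obtained by pushing $F_i$ off the arcs $a_m$, $m\in J$. Both $S_J$ and $F$ miss
$$Z:=\bigcup_{m\in J}a_m\ \cup\bigcup_{m\notin J\cup\{i\}}L_m,$$
and $g(F)=h<g(S_J)$. Lemma \ref{lem:disjoint} gives a surface of genus less than $g(S_J)$ that misses $Z$ and $S_J$. Since $a_i\subset S_J$, it misses $a_i$. Finally, isotope it near each $P_m$, $m\notin J\cup\{i\}$, so that it contains $a_m$.
\end{proof}

\subsection{The loops given by the vertices}
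For an oriented link $\Lambda$, let $\chi(\Lambda)$ be the largest Euler characteristic of an oriented spanning surface without closed components.

\begin{theo}[{Scharlemann--Thompson \cite[Theorem 1.4]{ST2}}]\label{theo:ST}
Let $\Lambda_+,\Lambda_-$ be oriented links that differ by a crossing change, and let $\Lambda_0$ be the oriented smoothing at that crossing. Then two of the numbers $\chi(\Lambda_+)$, $\chi(\Lambda_-)$, $\chi(\Lambda_0)-1$ are equal and no larger than the third.
\end{theo}

\begin{pro}\label{pro:face}
For every vertex $w$ of $T$, no $w$-loop is null-homotopic in $E$.
\end{pro}

\begin{proof}
For $I\subset[n]$, let $K_I$ be the oriented smoothing of $K$ at the discs $D_m$, $m\in I$. This link misses those discs, so twisting along them does not affect it. For $i\notin I$, let $K_I^i(r)$ be obtained from $K_I$ by a twist of order $r$ along $D_i$. Undo the twists along the $D_m$, $m\neq i$, carrying $F_i$ along, and cut the resulting surface along its arcs in the discs $D_m$, $m\in I$. This shows that
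\begin{equation}\label{eq:lower}
\chi(K_I^i(q_i))\geq 1-2h+|I|.
\end{equation}
We claim that
\begin{equation}\label{eq:upper}
\chi(K_I)\leq 1-2g+|I|.
\end{equation}
This is true for $I=\emptyset$. Assume it for $I$, and let $i\notin I$. For each $r$, Theorem \ref{theo:ST} applies to $K_I^i(r)$, $K_I^i(r+1)$ and $K_{I\cup\{i\}}$. If $\chi(K_I)<\chi(K_{I\cup\{i\}})-1$, induction on $|r|$ gives $\chi(K_I^i(r))=\chi(K_I)$ for all $r$. As $g>h$, this contradicts \eqref{eq:lower} and \eqref{eq:upper}. Hence $\chi(K_{I\cup\{i\}})\leq\chi(K_I)+1$, and the claim follows.

Now suppose that a $w$-loop $\omega$ is null-homotopic in $E$. Let $i$ be an edge at $w$, let $I=[n]\setminus\{i\}$, and let $\Lambda=K_I^i(q_i)$. This link is the smoothing of $K^*$ at all the discs other than $D_i$. We can perform the smoothings so close to the arcs $\bar a_m$ that $\Lambda$ misses any given compact subset of $E$. So the homotopies in $E$ used below take place in $Y:=S^3\setminus(\Lambda\cup\bar a_i)$.

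Write $\omega=a\rho$, where $a$ is the copy of $a_i$. The path $\rho$ consists of paths in annuli of $\partial X$ and of copies of arcs $a_m$ with $m\neq i$. A meridian can be slid along a path of the first kind. For $m\neq i$ we have $D_m\subset Y$, so $\lambda_m$ is trivial in $Y$. By \eqref{eq:lambda}, a meridian can therefore be slid in $Y$ along a path of the second kind too. Since $a\simeq\rho^{-1}$, we get $\mu a\simeq a\mu'$. Thus $L_i$ is null-homotopic in $Y$.

The circle $L_i$ is isotopic, within $D_i$, into $\partial\eta(\Lambda\cup\bar a_i)$. By Dehn's lemma it bounds an embedded disc that misses $\Lambda$. So $\Lambda$ is isotopic to $K_I$, which contradicts \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sum}]
Let $d=g-h$. We may assume that $n>d$. Let $J$ be the set of edges of a subtree of $T$ with $d$ edges. The surface $S_J$ has genus $h$, and exactly $n-d$ vertices of $T$ meet no edge of $J$. If one of them were a disc vertex of $S_J$, its disc would lie in $E$, contrary to Proposition \ref{pro:face}. Lemma \ref{lem:count} now gives $n-d\leq 2h$, that is, $n\leq g+h$.
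\end{proof}

\section{Knot adjacency and essential loops}

We now complete the proof of Theorem \ref{theo:explicit}. All three cases depend on the following statement.

\begin{theo}\label{theo:essential}
If $n>g-h$, then no $L_i$ is null-homotopic in $X$.
\end{theo}

\subsection{Combining two null-homotopies}
Call a loop \emph{$j$-short} if it has the form $a\sigma a'\sigma'$, where $a,a'$ are copies of arcs $a_p,a_{p'}$ with $p,p'\neq j$, and $\sigma,\sigma'$ are paths in $\partial X\setminus\bigcup_iP_i$. We allow $p=p'$. The loop $\lambda_i$ is $j$-short for $i\neq j$. So is any $w$-loop, if $w$ has valence two and does not meet the edge $j$.

\begin{lem}\label{lem:combine}
Suppose that $n>g-h>0$. If a $j$-short loop $\omega$ is null-homotopic both in $E_j$ and in $X\setminus a_j$, then it is null-homotopic in $E$.
\end{lem}

\begin{proof}
Let $S:=S_{[n]\setminus\{j\}}$ be given by Proposition \ref{pro:descent}. Since $n-1\geq g-h$, it has minimal genus $h$. It contains $a_j$, and a thin collar $S\times[-1,1]$ misses all the other arcs. We may assume that the collar misses $a$ and $a'$ too.

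The curve $\partial S$ meets each annulus of $\partial X\setminus\bigcup_iP_i$ in one spanning arc. After homotopies in these annuli, all intersections of $\sigma$ with $S$ have the same sign, and the same holds for $\sigma'$. Push $\omega$ slightly into the interior of $X$. Since $\omega$ is null-homologous, it now meets $S$ in $s\geq 0$ consecutive positive points followed by $s$ consecutive negative points.

Let $f\colon B^2\to E_j$ and $f'\colon B^2\to X\setminus a_j$ be null-homotopies of $\omega$, transverse to $S$. As in Section two, we may assume that $f^{-1}(S)$ has no circle components. The arcs of $f^{-1}(S)$ are disjoint and join points of opposite sign. The pattern of signs allows only one such pairing of the $2s$ points. Hence the arcs of $(f')^{-1}(S)$ pair the points in the same way.

Let $\delta_1,\ldots,\delta_s$ and $\delta_1',\ldots,\delta_s'$ be the images of corresponding arcs under $f$ and $f'$. These are paths in $S$, and each $\delta_t'$ misses $a_j$. Both $\delta_t$ and $\delta_t'$ are homotopic in $X$, rel endpoints, to the same subpath of $\omega$. Since $S$ is $\pi_1$-injective, there is a homotopy $H_t$ in $S$, rel endpoints, with $H_t(\cdot,0)=\delta_t'$ and $H_t(\cdot,1)=\delta_t$.

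We may assume that $f^{-1}(S\times[-1,1])$ consists of $s$ strips, on which $f(x,y)=(\delta_t(x),y)$. Redefine $f$ on these strips by
$$(x,y)\longmapsto\big(H_t(x,|y|),\,y\big).$$
The new null-homotopy still lies in $E_j$. It meets $S$ only along the paths $\delta_t'$, so it misses $a_j$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:essential}]
Suppose that $L_i$ is null-homotopic in $X$. If $g\leq h$, then $F_0$ has minimal genus. So $L_i$ is null-homotopic in $X\setminus F_0\subset E$, contrary to Lemma \ref{lem:L}.

If $g>h$, choose distinct indices $j,k\neq i$. The surfaces $F_j,F_k$ have minimal genus and miss $L_i$. So $L_i$ is null-homotopic in $X\setminus F_j\subset E_j$ and in $X\setminus F_k\subset X\setminus a_j$. Applying Lemma \ref{lem:combine} to $\lambda_i$, we again contradict Lemma \ref{lem:L}.
\end{proof}

\subsection{Vertices of valence one and two}
We need a standard property of meridians.

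\begin{lem}\label{lem:root}
Let $\mu$ be a meridian in a knot group, and let $r\neq 0$. An element that commutes with $\mu^r$ commutes with $\mu$.
\end{lem}

\begin{proof}
The centralizer of a non-trivial element $z$ of a knot group is abelian unless, up to conjugacy, it lies in the group of a Seifert fibered piece of the torus decomposition and $z$ is a power of the regular fiber. See \cite[Chapter VI]{JS} or \cite[Section 2.5]{AFW}.

The centralizer of $\mu^r$ contains the peripheral subgroup, so if it is abelian we are done. Otherwise the Seifert piece is the one containing the boundary torus. Its fiber is a simple closed curve on that torus having a non-trivial power in common with $\mu$, so it is $\mu^{\pm1}$. Every element of the group of the piece conjugates the fiber to itself or to its inverse. For an element commuting with $\mu^r$, only the first is possible.
\end{proof}

\begin{pro}\label{pro:valence}
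Suppose that $n>g-h>0$. Let $w$ be a vertex of $T$, and consider the edges $j$ that do not meet $w$.
\begin{enumerate}
\item[(i)] If $w$ is a leaf, it is a disc vertex of $F_j$ for no such $j$.
\item[(ii)] If $w$ has valence two, it is a disc vertex of $F_j$ for at most one such $j$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $i$ be the edge at $w$. A disc would give a homotopy of $a_i$ into $\partial X$. Then $L_i$ would be null-homotopic in $X$, contrary to Theorem \ref{theo:essential}.

(ii) Suppose that $w$ is a disc vertex of both $F_j$ and $F_k$, with $j\neq k$. We obtain $w$-loops $\omega_j$ and $\omega_k$ that are null-homotopic in $E_j$ and $E_k$ respectively. They differ only in their winding around meridians. So, up to homotopy in $E$,
$$\omega_j=a\,\sigma\,a'\sigma',\qquad \omega_k=a\,(\mu')^{r}\sigma\,a'\sigma'\mu^{s}$$
for some integers $r,s$. Here $a$ is a copy of $a_i$ for an edge $i$ at $w$, and $\mu,\mu'$ are as in \eqref{eq:lambda}.

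Both loops are trivial in $X$, so $a(\mu')^ra^{-1}\mu^s=1$ in $\pi_1(X)$. Abelianizing gives $s=-r$. Write $a\mu'a^{-1}=y\mu y^{-1}$ with $y\in\pi_1(X)$; then $y$ commutes with $\mu^r$. If $r\neq 0$, Lemma \ref{lem:root} gives $\lambda_i=1$ in $\pi_1(X)$, contrary to Theorem \ref{theo:essential}.

Hence $r=s=0$. The $j$-short loop $\omega_j$ is therefore null-homotopic both in $E_j$ and in $E_k\subset X\setminus a_j$. By Lemma \ref{lem:combine} it is null-homotopic in $E$. This contradicts Proposition \ref{pro:face}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:explicit}(a)]
In view of Theorem \ref{theo:sum}, it remains to show that $n>g-h>0$ implies $n<4h$. Let $T$ have $m_1\geq 2$ leaves and $m_2$ vertices of valence two. Count the pairs $(w,j)$ in which $w$ does not meet the edge $j$ and is not a disc vertex of $F_j$. Lemma \ref{lem:count} allows at most $2h$ pairs for each $j$. So Proposition \ref{pro:valence} gives
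$$(n-1)m_1+(n-3)m_2\leq 2hn.$$

If $n\geq 5$, then $n-3\geq(n-1)/2$. By \eqref{eq:tree}, the left side is at least $(n-1)(n+3)/2>n^2/2$. If $n=4$, the left side is $m_1+(2m_1+m_2)\geq 9>n^2/2$. In both cases $n<4h$. If $n=3$, the left side is positive, so $h\geq 1$ and again $n<4h$.
\end{proof}

\subsection{Parallel arcs}
Assume now that $g\leq h$, so that $F_0$ has genus $h$. Partition $[n]$ into \emph{classes}, putting two indices in the same class when their arcs are parallel on $F_0$.

\begin{lem}\label{lem:classes}
There are at most $4h-3$ classes. In particular, $h\geq 1$.
\end{lem}

\begin{proof}
By Theorem \ref{theo:essential}, every $a_i$ is essential on $F_0$. Keep one arc from each of the $N$ classes. In the tree dual to these arcs, no vertex of valence one or two is a disc vertex of $F_0$. For this tree, Lemma \ref{lem:count} gives $m_1+m_2\leq 2h$, and \eqref{eq:tree} gives $N+3\leq 4h$.
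\end{proof}

Shrink each $D_m$ toward $\bar a_m$, so that $L$ lies on the boundary of a neighborhood of the Seifert surface. The circles of one class are then parallel curves on an annulus that misses the knot and the other circles. Hence twists of orders $r_i$ along discs of one class amount to a single twist of order $\sum r_i$ along any one of them, as in \cite[Lemma 4.2]{KL}.

The plumbing in the next proof is known. It is due to Scharlemann and Thompson \cite{ST2} for ordinary crossing changes; see \cite{BIRS} for generalized ones.

\begin{lem}\label{lem:plumb}
Suppose that $g<h$, and let $K_r$ be obtained from $K$ by a twist of order $r$ along $D_i$. If $K_r$ and $K_s$ are both isotopic to $K'$, then $|r|=|s|$.
\end{lem}

\begin{proof}
By Theorem \ref{theo:KL}, $K$ bounds a surface $S$ of genus $h$ that misses $L_i$. Let $B\subset S$ be a band neighborhood of the arc of $S\cap D_i$. By Lemma \ref{lem:disjoint}, applied in the exterior of $K$, there is a Seifert surface $S'$ for $K$ with $g(S')<h$ and $S\cap S'=K$. Set $R:=S'\cup B$, oriented by $S'$.

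Near $B$, the closed surface $S\cup S'$ is a plane, $K$ is a pair of parallel lines in it, and $S$ is the strip between them. Join the two sides of $B$ that cross the strip by a band lying in front of the plane, with $r$ full twists. For the appropriate sense of twisting, the resulting surface has boundary $K_r$. It is the plumbing, along $B$, of $R$ and an unknotted annulus with $r$ full twists. Its genus is $g(S')+1\leq h$, so it is a minimal genus Seifert surface for $K_r$.

Since knot Floer homology detects the genus \cite{OS2}, we can choose a field over which $\widehat{HFK}(K',h)\neq 0$. By Ni \cite[Section 4]{Ni}, when a minimal genus Seifert surface is a Murasugi sum, the top knot Floer homology group of its boundary is the tensor product of the top groups for the two summands. The annulus is bounded by an alternating link with Conway polynomial $\pm rz$, whose top group has dimension $|r|$ by \cite{OS1}. Thus
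$$0\neq\dim\widehat{HFK}(K',h)=|r|\,\nu,$$
where $\nu$ depends only on $R$. The same formula holds for $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:explicit}(b)]
Suppose that two indices $i\neq j$ lie in the same class. Then the twists of $K$ along $D_i$ of orders $q_i$, $q_j$ and $q_i+q_j$ all give $K'$. Lemma \ref{lem:plumb} gives $|q_i|=|q_j|=|q_i+q_j|$, which is impossible for non-zero integers. So there are $n$ classes, and Lemma \ref{lem:classes} applies.
\end{proof}

For equal genera we use \cite[Theorem 4.3]{KL}, with both knots in that theorem taken to be $K'$.

\begin{theo}[Kalfagianni--Lin]\label{theo:b}
For every knot $K'$ there is an integer $b(K')\geq 1$ with the following property. Let $D$ be a crossing disc for $K'$ such that $\partial D$ bounds no embedded disc in the complement of $K'$. Let $s_1,\ldots,s_m$ be non-zero integers such that, for every non-empty $I\subset\{1,\ldots,m\}$, the twist of order $\sum_{i\in I}s_i$ along $D$ yields a knot isotopic to $K'$. Then $m\leq b(K')$.
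\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:explicit}(c)]
Let $b=b(K')$. Let $J$ be a non-empty proper subset of $[n]$ contained in one class, and let $j\in J$. For every non-empty $I\subset J$, twisting $K^*$ along $D_j$ with order $-\sum_{i\in I}q_i$ gives a knot $K(\mathbf i)$ with $\mathbf i\neq\mathbf 0$. This knot is isotopic to $K'$. Theorems \ref{theo:essential} and \ref{theo:b} give $|J|\leq b$.

So $n\leq b+1$ if there is only one class. Otherwise $n\leq b(4h-3)$, by Lemma \ref{lem:classes}. Since $b,h\geq 1$, in both cases $n<4bh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $c(K')=\max\{3,4b(K')g(K')\}$. For $n\geq c(K')$, cases (b) and (c) of Theorem \ref{theo:explicit} cannot occur, and case (a) gives $n\leq g(K)-g(K')$. The statement about equality is Proposition \ref{pro:examples} below.
\end{proof}

\section{Applications and examples}

\subsection{Applications to nugatory crossings}
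A crossing circle is \emph{nugatory} if it bounds an embedded disc in the complement of the knot. A non-trivial twist is \emph{cosmetic} if it preserves the knot type although its circle is not nugatory. It is conjectured that there are no cosmetic twists. Theorem \ref{theo:essential} shows that any exception to the sharp inequality would consist entirely of them.

\begin{corol}
Suppose that an $n$-collection with $n\geq 3$ transforms $K$ to a non-isotopic knot $K'$, and that $n>g(K)-g(K')$. Then, for every $i$, the twist of $K(1,\ldots,1)$ of order $-q_i$ along $D_i$ is cosmetic.
\end{corol}

\begin{remark}
Conversely, removing the threshold would require new results about cosmetic twists. Let $K'_t$ be the result of a twist of order $ts$ along a non-nugatory crossing circle of $K'$, where $s\neq 0$. Suppose that $K'_0,\ldots,K'_{n-1}$ are all isotopic, with $n\geq 2$. By Theorem \ref{theo:b}, there is a least $t\geq n$ such that $K:=K'_t$ is not isotopic to $K'$. Then $n$ parallel copies of the crossing disc, each with order $-s$, show that $\ad$. On the other hand, Theorem \ref{theo:KL} gives a minimal genus Seifert surface for $K'$ that misses the circle, so $g(K)\leq g(K')$. In particular, a positive answer to the question of \cite[Remark 5.4]{KL} for $n=2$ would imply that there are no cosmetic twists at all.
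\end{remark}

\subsection{Examples}
Brunnian constructions of adjacent knots appear in \cite{AK,HL,KL2}, and the non-triviality argument below is that of \cite[Section 6]{HL}. Theorem \ref{theo:explicit} allows us to compute the genus.

\begin{pro}\label{pro:examples}
For every knot $K'$ and every $n\geq 3$, there is a knot $K$ with $\ad$ and $g(K)=g(K')+n$. All the crossing changes can be taken to be ordinary ones.
\end{pro}

\begin{proof}
Let $\beta$ be the iterated commutator $[\cdots[[A_{1n},A_{2n}],A_{3n}],\ldots,A_{n-1,n}]$ of standard generators of the pure braid group. Deleting any strand makes $\beta$ trivial. Its closure is not an unlink, since the last component represents a non-trivial element of the free group of the other components.

Start with a flat disc with $n$ holes, viewed as a disc with $n$ bands. Tie $\beta$ into the bands, keeping their framings zero, so that the $n$ inner boundary curves form the closure of $\beta$. Call this planar surface $Q$. Plumb a Hopf band across each band of $Q$. The result has genus $n$, and its boundary is a knot $K_n$. Let $D_i$ be a crossing disc across the free part of the $i$-th Hopf band, and choose $q_i=\pm1$ so as to untwist it.

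Untwisting the $i$-th Hopf band has the same effect on the boundary as removing that Hopf band and cutting the $i$-th band of $Q$. Once at least one band is cut, the others can be straightened. The surface is then a disc, or a boundary connected sum of copies of a flat annulus plumbed with a Hopf band. In either case its boundary is the unknot. So $K_n$ is $n$-adjacent to the unknot.

If $K_n$ were trivial, Theorem \ref{theo:KL} would give a spanning disc that misses the crossing link. Cutting this disc along its arcs in the $D_i$ would show that the smoothing of $K_n$ at all the $D_i$ is an unlink. But this smoothing is $\partial Q$, which contains the closure of $\beta$. Hence $0<g(K_n)\leq n$, and Theorem \ref{theo:explicit}(a) gives $g(K_n)=n$. The knot $K:=K_n\#K'$ has the required properties.
\end{proof}

\end{document}
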